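# A short proof of uniqueness in inverse scattering by a penetrable rough surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Yang proved that point-source data on a line segment, at one frequency, determine an unbounded penetrable rough interface, its transmission coefficient and the wave number below it. We give a much shorter proof under weaker hypotheses, including the forward theory it needs. We compare the Green functions of two media with a common pole placed on the interface. The coefficient of the logarithm gives the transmission coefficient, and an integration by parts gives the wave number. The same argument gives the interface. No integral equations, hypersingular incident waves or interior transmission problems are used.

## 1. Results

Fix $0<\alpha<1$. Let $BC^{0,\alpha}$ denote the bounded, uniformly $\alpha$-Hölder functions, and $BC^{1,\alpha}$ the bounded functions with derivative in $BC^{0,\alpha}$. For $f\in BC^{1,\alpha}(\mathbb R)$, let $\Gamma$ be the graph of $f$, $\nu$ its upward unit normal, and $D^\pm=\{x:\pm(x_2-f(x_1))>0\}$.

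Fix $k_+>0$. A *medium* is a triple $(f,\mu,k_-)$ with $\mu,k_->0$ and
$$(\mu-1)(k_+^2-\mu k_-^2)\ge0,\qquad k_+^2\ne\mu k_-^2.\tag{A}$$

The transmission problem of [1] asks for $u_\pm\in C^2(D^\pm)\cap C^1(\overline{D^\pm})$, bounded together with their gradients on horizontal strips, such that
$$\Delta u_\pm+k_\pm^2u_\pm=0\ \text{ in }D^\pm,\qquad u_+-u_-=g_1,\quad \partial_\nu u_+-\mu\,\partial_\nu u_-=g_2\ \text{ on }\Gamma.\tag{T}$$
The function $u$ equal to $u_\pm$ in $D^\pm$ must also satisfy the upward and downward propagating radiation conditions: for all large $h$,
$$u(\cdot,\pm(h+t))=P_t^\pm*u(\cdot,\pm h)\quad(t>0),\qquad P_t^\pm(s)=\frac{ik_\pm t\,H_1^{(1)}\big(k_\pm\sqrt{s^2+t^2}\big)}{2\sqrt{s^2+t^2}}.\tag{R}$$

Let $\Phi(x,y)=\frac i4H_0^{(1)}(k_+|x-y|)$. A point source at $y\in D^+$ corresponds to $g_1=-\Phi(\cdot,y)$ and $g_2=-\partial_\nu\Phi(\cdot,y)$. Its scattered field is $u_+(\cdot,y)$. Its total field $U(\cdot,y)$ equals $\Phi(\cdot,y)+u_+$ in $D^+$ and $u_-$ in $D^-$.

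**Theorem 1 (main theorem).** *Let $(f_j,\mu_j,k_{j,-})$, $j=1,2$, be two media. Let $\Sigma$ be a segment, or any bounded infinite subset, of a line $x_2=c$ with $c>\sup f_1$ and $c>\sup f_2$. If*
$$u_{1,+}(x,y)=u_{2,+}(x,y)\qquad\text{for all }x,y\in\Sigma,$$
*then $f_1=f_2$, $\mu_1=\mu_2$ and $k_{1,-}=k_{2,-}$.*

The data are well defined by the following theorem, which we also prove.

**Theorem 2.** *For every medium and all $g_1\in BC^{1,\alpha}(\Gamma)$, $g_2\in BC^{0,\alpha}(\Gamma)$, problem* (T), (R) *has exactly one solution. On each horizontal strip, $|u_\pm|+|\nabla u_\pm|\le C(\|g_1\|_{1,\alpha}+\|g_2\|_{0,\alpha})$.*

### Previous work

Theorem 1 is due to Wu and Yang [1, Theorem 6.1], for a segment $\Sigma$ and $f_j\in BC^{1,1}\cap C^{2,\lambda}$. Earlier, Hu [2] treated rough layers with transmission coefficient different from $1$. Lu and Zhang [3] treated $\mu=1$, using the interior transmission method of Yang, Zhang and Zhang [4]. For bounded scatterers with $\mu=1$, Liu, Hu, Xiang and Zhang [5] avoid that method by using the Lippmann–Schwinger equation and hypersingular sources.

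To my knowledge, [1] contains the only previous proof of the full statement. It has four stages:

1. Forward uniqueness, using decay bounds for the Dirichlet Green functions of rough half-planes.
2. Forward existence, using the solvability theory of integral equations on the line, both in spaces of bounded continuous functions and in $L^p$.
3. Uniform asymptotics for point sources and hypersingular sources approaching $\Gamma$.
4. The well-posedness of two different interior transmission problems, with a case division according to whether $\mu_j=1$.

### What is new

The contribution is the proof. It also lowers the smoothness of the interface to $BC^{1,\alpha}$.

Lemmas 3 and 4 replace stages 3 and 4. The main observation is that a Green function with a fixed pole on $\Gamma$, known only modulo $H^1$, detects a jump in the wave number as well as a jump in $\mu$. Thus $\mu=1$ is not a separate case. Lemmas 1 and 2 replace stages 1 and 2 by an energy identity and a cutoff argument.

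No result of [1] is used. The proof of Theorem 1 needs only basic Sobolev and elliptic theory and the classical properties of $P_t^\pm$ listed below. The integral equation method of [1] also yields a layer-potential representation and a sup-norm estimate for the forward solution. We neither need nor reprove these.

Several ideas are borrowed. Singular sources and orthogonality relations go back to Isakov [6]. Reading a transmission coefficient from the leading singularity of a Green function at the interface appears in [7, 2]. Lemma 1 is a limiting absorption version of the Rellich identity method of [8, 9], with coefficients smoothed as in [10]. Lemma 2 is an elementary substitute for the weighted commutator estimates of [11].

## 2. Conventions

Put $(a,q)=(1,k_+^2)$ in $D^+$ and $(a,q)=(\mu,\mu k_-^2)$ in $D^-$, and let
$$Lu=\nabla\cdot(a\nabla u)+qu.$$
Then $LU(\cdot,y)=-\delta_y$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear.

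Write $S_h=\mathbb R\times(-h,h)$. A *level* is a number $h>\sup|f|+1$. Given a level $h$, let $\theta(x_2)$ be a smooth function equal to $1$ for $|x_2|\le h+1$ and to $0$ for $|x_2|\ge h+2$.

We use the following classical facts (see [12, 8]).

* Convolution with $P_t^\pm$ is the Fourier multiplier $e^{it\beta_\pm(\xi)}$, where $\beta_\pm=\sqrt{k_\pm^2-\xi^2}$ has nonnegative real and imaginary parts. In particular, (R) at one level implies (R) at all higher levels.
* The Hankel asymptotics give $\|P_t^\pm\|_{L^1}\le C(1+\sqrt t)$ and, locally uniformly in $t>0$,
$$|P_t^\pm(s)|+|\nabla_{s,t}P_t^\pm(s)|\le C(1+|s|)^{-3/2}.\tag{1}$$
* $\Phi(\cdot,y)$ satisfies the upper half of (R) for $h>y_2$.

The first fact shows that (R) is equivalent to the formulation with $L^\infty$ densities in [1]. The second shows that the polynomial growth in $x_2$ required there is automatic.

Call $u\in H^1_{\rm loc}(\mathbb R^2)$ *outgoing* if it satisfies (R) at some level and
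$$N_{\ell,T}(u):=\sup_{s\in\mathbb R}\|u\|_{H^1((s-\ell,s+\ell)\times(-T,T))}<\infty\qquad\text{for all }\ell,T>0.$$
Let $\mathcal E$ be the space of outgoing functions that belong to $H^1(S_T)$ for every $T$.

For $u\in\mathcal E$, the distribution $Lu$ lies in $H^{-1}(\mathbb R^2)$ and is supported in a strip. We have the reciprocity relation
$$\langle Lu,v\rangle=\langle Lv,u\rangle\qquad(u,v\in\mathcal E).\tag{2}$$
Indeed, for large $h$ the difference is
$$\langle Lu,\theta v\rangle-\langle Lv,\theta u\rangle=\int a\theta'(u\,\partial_2v-v\,\partial_2u).$$
On each horizontal line where $\theta'\neq0$, the derivative $\partial_2$ acts as the even multiplier $\pm i\beta_\pm$. The integral over that line therefore vanishes by Plancherel's theorem.

## 3. Two lemmas on the forward problem

**Lemma 1.** *Let $h$ be a level and let $F\in H^{-1}(\mathbb R^2)$ be supported in $\overline{S_h}$. There is exactly one $u\in\mathcal E$ with $Lu=F$. It satisfies* (R) *at level $h+2$, and $\|u\|_{H^1(S_h)}\le C_h\|F\|_{H^{-1}}$.*

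*Proof.* Suppose first that $F\in L^2$. For $0<\varepsilon<1$, let $m$ be the standard mollification of $1_{D^+}$ at scale $\varepsilon$. For each $x_1$, the function $\partial_2m(x_1,\cdot)$ is a probability density supported in $(-h,h)$. Put
$$a_\varepsilon=\mu+(1-\mu)m,\qquad q_\varepsilon=\mu k_-^2+(k_+^2-\mu k_-^2)m.$$
By Lax–Milgram there is $u\in H^1(\mathbb R^2)$ with
$$\nabla\cdot(a_\varepsilon\nabla u)+(q_\varepsilon+i\varepsilon)u=F.$$
Since $\Delta u\in L^2$, we have $u\in H^2(\mathbb R^2)$. Set $X=\|F\|_{L^2}\|u\|_{H^1(S_h)}$. Constants below do not depend on $\varepsilon$. Testing with $\bar u$ and taking imaginary and real parts gives
$$\varepsilon\|u\|_{H^1(\mathbb R^2)}^2\le CX.\tag{3}$$

The function
$$E(t)=\int_{x_2=t}\big(a_\varepsilon|\partial_2u|^2-a_\varepsilon|\partial_1u|^2+q_\varepsilon|u|^2\big)\,dx_1$$
lies in $W^{1,1}(\mathbb R)$, so $E(\pm\infty)=0$. The equation and an integration by parts in $x_1$ give
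$$E'(t)=\int_{x_2=t}\partial_2m\,\big[(k_+^2-\mu k_-^2)|u|^2+(\mu-1)|\nabla u|^2\big]dx_1+2\operatorname{Re}\int_{x_2=t}(F-i\varepsilon u)\,\partial_2\bar u\,dx_1.$$
By (3), the last term has $L^1(dt)$ norm at most $CX$. By (A), the two terms in square brackets have the same sign and the coefficient of $|u|^2$ is nonzero. Since $\int E'=0$, it follows that $\|E'\|_{L^1}\le CX$ and
$$\sup_t|E(t)|+\int\partial_2m\,|u|^2\le CX.\tag{4}$$

Outside $S_h$, the Fourier transform in $x_1$ gives
$$\hat u(\xi,\pm(h+t))=e^{it\beta_{\pm,\varepsilon}(\xi)}\hat u(\xi,\pm h).\tag{5}$$
Here $\beta_{+,\varepsilon}^2=\beta_+^2+i\varepsilon$, $\beta_{-,\varepsilon}^2=\beta_-^2+i\varepsilon/\mu$ and $\operatorname{Im}\beta_{\pm,\varepsilon}>0$. The boundary terms in Green's formula on $S_h$ thus have nonpositive real part, and
$$\int_{S_h}\big(a_\varepsilon|\nabla u|^2-q_\varepsilon|u|^2\big)\le X.\tag{6}$$

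Adding $\int_{-h}^hE$ to (6) and using (4) gives $\int_{S_h}|\partial_2u|^2\le CX$. The fundamental theorem of calculus on vertical lines then gives
$$\int_{S_h}|u|^2\le4h\int\partial_2m\,|u|^2+8h^2\int_{S_h}|\partial_2u|^2\le CX.$$
By (6) again, $\|u\|_{H^1(S_h)}^2\le CX$. That is, $\|u\|_{H^1(S_h)}\le C_h\|F\|_{L^2}$.

The same argument applies to every wider strip. Along a sequence $\varepsilon\to0$, the solutions therefore converge weakly in every $H^1(S_T)$. The coefficients and the multipliers in (5) converge boundedly almost everywhere. Hence the limit solves $Lu=F$, satisfies (R) at level $h$, and obeys the estimate.

For $F\in H^{-1}$, first solve the coercive equation $\nabla\cdot(a\nabla v)-v=F$ in $H^1(\mathbb R^2)$. Then $F-L(\theta v)$ is supported in $\overline{S_{h+2}}$ and has $L^2$ norm at most $C\|F\|_{H^{-1}}$. Apply the first case to it and add $\theta v$.

Finally, suppose $u\in\mathcal E$ and $Lu=0$. Every test function is $Lv$ for some $v\in\mathcal E$, so (2) gives $u=0$. ∎

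The next lemma passes to solutions that need not decay along the strip. Fix $\rho_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\rho_{s,\ell}(x)=\rho_0((x_1-s)/\ell)$.

**Lemma 2.** *For each level $h$ there are $\ell$ and $C$ such that every outgoing $u$ satisfying* (R) *at level $h$ obeys*
$$N_{\ell,h+2}(u)\le C\sup_s\|\rho_{s,\ell}Lu\|_{H^{-1}}.$$
*Consequently, an outgoing $u$ with $Lu=0$ vanishes, and an outgoing $u$ with $Lu\in H^{-1}(\mathbb R^2)$ belongs to $\mathcal E$.*

*Proof.* Write $N=N_{\ell,h+2}(u)$ and $\rho=\rho_{s,\ell}$. Constants below do not depend on $s$ or on $\ell\ge1$. For $|x_2|>h$, define
$$v(\cdot,\pm(h+t))=P_t^\pm*(\rho u)(\cdot,\pm h),\qquad e=v-\rho u.$$
By (R),
$$e(x_1,\pm(h+t))=\int P_t^\pm(x_1-r)\,[\rho(r)-\rho(x_1)]\,u(r,\pm h)\,dr.$$
The first derivatives of $e$ are given by the same formula with the kernel differentiated, plus the term $-\rho'u$ in the case of $\partial_1e$.

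For fixed $\tau$, the function $x_1\mapsto[\rho(x_1-\tau)-\rho(x_1)]u(x_1-\tau,\pm h)$ is supported in two intervals of length $4\ell$. By the trace inequality, its $L^2$ norm is at most $CN\min(1,|\tau|/\ell)$. Minkowski's inequality and (1) give
$$\|e\|_{H^1(\{h+1<|x_2|<h+2\})}\le \frac{CN}{\ell}+CN\int|\tau|^{-3/2}\min(1,|\tau|/\ell)\,d\tau\le C\ell^{-1/2}N.$$

The function $w=\theta\rho u+(1-\theta)v=\rho u+(1-\theta)e$ belongs to $\mathcal E$, and
$$Lw=\rho Lu+\partial_1(\theta a\rho'u)+\theta a\rho'\partial_1u-a(2\theta'\partial_2e+\theta''e).$$
Every term after the first has $H^{-1}$ norm at most $C\ell^{-1/2}N$. Lemma 1, applied to $w$ at level $h+2$, now gives
$$\|\rho u\|_{H^1(S_{h+2})}\le C\|\rho Lu\|_{H^{-1}}+C\ell^{-1/2}N.$$
Take the supremum over $s$ and choose $\ell$ with $C\ell^{-1/2}\le\frac12$. This proves the estimate.

If $Lu=0$, then $u$ vanishes on $S_{h+2}$, and hence everywhere by (R). If $Lu\in H^{-1}$, apply this to the difference between $u$ and the solution given by Lemma 1. ∎

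We record the consequence for point sources. Let $y\in D^+$, and let $\psi\in C_c^\infty(D^+)$ equal $1$ near $y$. The function $u=U(\cdot,y)-\psi\Phi(\cdot,y)$ is outgoing and locally Lipschitz, and
$$Lu=-\delta_y-(\Delta+k_+^2)(\psi\Phi(\cdot,y))\in C_c^\infty(D^+).\tag{7}$$
By Lemma 2,
$$U(\cdot,y)-\psi\Phi(\cdot,y)\in\mathcal E.\tag{8}$$

## 4. A pole on the interface

In this section $B$ is a disc centred at a point $z$, and $\chi\in C_c^\infty(B)$ equals $1$ near $z$. If $z\in\Gamma$, then
$$\int_{\Gamma\cap B}|x-z|^{\alpha-1}|\varphi|\,ds\le C\|\varphi\|_{H^1(B)}.\tag{9}$$
This holds because the weight lies in $L^p(\Gamma\cap B)$ for some $p>1$, while traces of $H^1$ functions lie in every $L^{p'}$ with $p'<\infty$.

**Lemma 3.** *Suppose either that $z\in\Gamma$ and $\sigma=\mu$, or that $\overline B\subset D^+$ and $\sigma=1$. There is $v\in\mathcal E$ such that*
$$G=-\frac{\chi\log|x-z|+v}{\pi(1+\sigma)}$$
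*satisfies $LG=-\delta_z$, and $G(y)=U(z,y)$ for all $y\in D^+\setminus\overline B$.*

*Proof.* Put $\Lambda=\chi\log|x-z|$ and let $\varphi$ be Lipschitz on $B$. Apply Green's formula on each side of $\Gamma$ with a small disc about $z$ removed, and let its radius tend to zero. If $z\in\Gamma$, each of the two circular arcs has angle tending to $\pi$. In both cases we obtain
$$\int(-a\nabla\Lambda\cdot\nabla\varphi+q\Lambda\varphi)=\pi(1+\sigma)\varphi(z)+\langle F,\varphi\rangle,\tag{10}$$
where
$$\langle F,\varphi\rangle=\int_{B\setminus\{z\}}(a\Delta\Lambda+q\Lambda)\varphi+(1-\sigma)\int_\Gamma\partial_\nu\Lambda\,\varphi\,ds.$$
The volume density is in $L^2$. If $z\in\Gamma$, then $|\nu(x)\cdot(x-z)|\le C|x-z|^{1+\alpha}$ on $\Gamma$, so $|\partial_\nu\Lambda|\le C|x-z|^{\alpha-1}$. By (9), $F$ is a compactly supported element of $H^{-1}$. Let $v\in\mathcal E$ solve $Lv=-F$. Then (10) gives $LG=-\delta_z$.

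Now let $u=U(\cdot,y)-\psi\Phi(\cdot,y)$, with $\psi$ supported in $D^+\setminus\overline B$, and take $\varphi=u$ in (10). The left side vanishes, because $Lu=0$ in $B$, $u$ is Lipschitz there, and $\Lambda\in W_0^{1,1}(B)$. By (8), (2) and (7),
$$\pi(1+\sigma)U(z,y)=\langle Lv,u\rangle=\langle Lu,v\rangle=-v(y).$$
The last equality uses $(\Delta+k_+^2)v=0$ near the support of $\psi$. ∎

**Lemma 4.** *Let $z\in\Gamma$ and $B^\pm=B\cap D^\pm$. Suppose that $w\in H^1(B)$ vanishes on $B^+$ and that*
$$\Delta w=1_{B^-}\,(\gamma\log|x-z|+g)\quad\text{in }B,$$
*where $\gamma\in\mathbb C$ and $g\in H^1(B)$. Then $\gamma=0$.*

*Proof.* Translate and rotate so that $z=0$ and $\nu(0)=e_2$. Then $|\nu_1|\le C|x|^\alpha$ on $\Gamma$. Shrink $B$ so that $x_2\le|x|/2$ on $B^-$.

Since $\Delta w\in L^2$, we have $w\in H^2_{\rm loc}(B)$. Hence $\Delta(\chi w)=1_{B^-}W$, where
$$W=\chi(\gamma\log|x|+g)+2\nabla\chi\cdot\nabla w+w\Delta\chi=\gamma\log|x|+\tilde g,\qquad\tilde g\in H^1(B),$$
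and $W$ vanishes near $\partial B$.

For $\varepsilon\ge0$ put
$$p_\varepsilon=\partial_1\log|x-\varepsilon e_2|=\frac{x_1}{|x-\varepsilon e_2|^2}.$$
On $B^-$ we have $|x-\varepsilon e_2|^2\ge|x|^2-\varepsilon|x|+\varepsilon^2\ge\frac34|x|^2$. Therefore
$$|p_\varepsilon|\le\frac4{3|x|},\qquad p_0\,p_\varepsilon\ge\tfrac34p_\varepsilon^2\qquad\text{on }B^-.\tag{11}$$

For $\varepsilon>0$, the function $\partial_1p_\varepsilon$ is harmonic near the support of $\chi w$, so it is orthogonal to $\Delta(\chi w)$. Integrating by parts in $x_1$ gives
$$0=\int_{B^-}W\,\partial_1p_\varepsilon=\int_{\Gamma\cap B}Wp_\varepsilon\nu_1\,ds-\int_{B^-}(\gamma p_0+\partial_1\tilde g)\,p_\varepsilon.$$
The boundary integral is bounded independently of $\varepsilon$, by (9) and the bound $|p_\varepsilon\nu_1|\le C|x|^{\alpha-1}$. Thus (11) and Cauchy–Schwarz yield
$$\tfrac34|\gamma|\,\|p_\varepsilon\|_{L^2(B^-)}^2\le C+C\|p_\varepsilon\|_{L^2(B^-)}.$$
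Since $B^-$ contains a sector with vertex $0$, we have $p_0\notin L^2(B^-)$. By Fatou's lemma, $\|p_\varepsilon\|_{L^2(B^-)}\to\infty$ as $\varepsilon\to0$. Hence $\gamma=0$. ∎

## 5. Proof of Theorem 1

Let $\Omega=D_1^+\cap D_2^+$. This is the region above the graph of $\max(f_1,f_2)$, so it is connected. Fix $b$ with $\max_j\sup f_j<b<c$.

**Step 1: continuation from $\Sigma$.** Suppose that $w$ solves $\Delta w+k_+^2w=0$ in $\Omega$, lies in $H^1(\mathbb R\times(b,T))$ for all $T>b$, satisfies the upper half of (R), and vanishes on $\Sigma$. We claim that $w=0$ in $\Omega$.

By analyticity, $w$ vanishes on the line $x_2=c$. For $x_2>b$ we have $\partial_2^2\hat w+\beta_+^2\hat w=0$, and (R) forces $\hat w(\xi,x_2)=A(\xi)e^{i\beta_+x_2}$. Setting $x_2=c$ gives $A=0$. The claim follows by analyticity in $\Omega$.

By (8), this applies to $u_{1,+}(\cdot,y)-u_{2,+}(\cdot,y)$ for each $y\in\Sigma$. By continuity,
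$$U_1(z,y)=U_2(z,y)\qquad(z\in\partial\Omega,\ y\in\Sigma).\tag{12}$$

**Step 2: choice of the pole.** We choose $z\in\Gamma_1\cap\partial\Omega$ and a small disc $B\subset\{x_2<b\}$ centred at $z$. Put $(\sigma_1,\kappa_1)=(\mu_1,k_{1,-})$.

* If $f_1\ne f_2$, relabel the media if necessary so that some $z\in\Gamma_1$ lies in $D_2^+$. Take $\overline B\subset D_2^+$ and put $(\sigma_2,\kappa_2)=(1,k_+)$.
* If $f_1=f_2$, take any $z\in\Gamma_1$ and put $(\sigma_2,\kappa_2)=(\mu_2,k_{2,-})$.

Let $B^\pm=B\cap D_1^\pm$. In both cases $B^+\subset\Omega$. The coefficients $(a_j,q_j)$ of medium $j$ equal $(1,k_+^2)$ on $B^+$ and $(\sigma_j,\sigma_j\kappa_j^2)$ on $B^-$.

It suffices to prove
$$(\sigma_1,\kappa_1)=(\sigma_2,\kappa_2).$$
In the first case this gives $\mu_1k_{1,-}^2=k_+^2$, contradicting (A). In the second case it is the remaining assertion of the theorem.

Let $G_j$ be the function of Lemma 3 for medium $j$ and pole $z$. By (12), $G_1=G_2$ on $\Sigma$. By Step 1,
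$$w:=G_1-G_2=0\quad\text{in }\Omega,\text{ and in particular in }B^+.$$

**Step 3: $\sigma_1=\sigma_2$.** By Lemma 3,
$$G_j+\frac{\log|x-z|}{\pi(1+\sigma_j)}\in H^1(B).\tag{13}$$
Since $G_1=G_2$ on $B^+$ and $\log|x-z|\notin H^1(B^+)$, we get $\sigma_1=\sigma_2=:\sigma$. In particular $w\in H^1(B)$, and $a_1=a_2=:a$ in $B$.

**Step 4: $\kappa_1=\kappa_2$.** Subtracting the equations for $G_1$ and $G_2$ gives
$$\nabla\cdot(a\nabla w)=q_2G_2-q_1G_1\quad\text{in }B.$$
Since $w=0$ on $B^+$, the right side vanishes there, and $a\nabla w=\sigma\nabla w$ throughout $B$. By (13),
$$\Delta w=1_{B^-}(\kappa_2^2G_2-\kappa_1^2G_1)=1_{B^-}\Big(\frac{\kappa_1^2-\kappa_2^2}{\pi(1+\sigma)}\log|x-z|+g\Big),\qquad g\in H^1(B).$$
Lemma 4 gives $\kappa_1=\kappa_2$. ∎

## 6. Proof of Theorem 2

A solution with $g_1=g_2=0$ is outgoing and satisfies $Lu=0$. It vanishes by Lemma 2.

For existence, fix a level $h$ and put
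$$b_1=\theta(x_2)\,g_1(x_1,f(x_1)),\qquad b_2=\theta(x_2)\,g_2(x_1,f(x_1))\sqrt{1+f'(x_1)^2}.$$
With $u_+=u+b_1$ and $u_-=u$, the weak form of (T) is $Lu=F_0+\nabla\cdot F_1$, where
$$F_0=-1_{D^+}(k_+^2b_1+\partial_2b_2),\qquad F_1=1_{D^+}(b_2e_2-\nabla b_1).$$
Both are supported in $\overline{S_{h+2}}$ and bounded by $CM$, where $M=\|g_1\|_{1,\alpha}+\|g_2\|_{0,\alpha}$. On each side of $\Gamma$, the $C^{0,\alpha}$ norm of $F_1$ is also at most $CM$.

Truncate $F_0$ and $F_1$ to $|x_1|<n$, and let $u_n\in\mathcal E$ be the corresponding solution from Lemma 1. All $u_n$ satisfy (R) at every level $\ge h+4$. Lemma 2 therefore gives $N_{1,T}(u_n)\le C_TM$ for every $T$.

A subsequence converges weakly in $H^1_{\rm loc}$ to a solution $u$ of $Lu=F_0+\nabla\cdot F_1$ with the same bounds. Condition (R) passes to the limit by (1), because the traces converge weakly in $L^2_{\rm loc}$ and have uniformly bounded $L^2$ norms on unit intervals.

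It remains to pass from a weak to a classical solution. We use the standard local regularity theorem at a $C^{1,\alpha}$ interface ([13, Theorem 1.1], with [14, Theorem 8.17] to bound the term $qu$):

> Suppose $u\in H^1$ solves $Lu=F_0+\nabla\cdot F_1$ in a disc of radius $2$, with $F_0$ bounded and $F_1$ of class $C^{0,\alpha}$ on each side of $\Gamma$. Then, in the concentric unit disc, $u$ is $C^1$ up to $\Gamma$ from each side. Its one-sided $C^1$ norms are bounded by a constant times the sum of $\|u\|_{L^2}$, $\|F_0\|_\infty$ and the one-sided $C^{0,\alpha}$ norms of $F_1$. The constant depends only on $k_\pm$, $\mu$, $\alpha$ and $\|f\|_{1,\alpha}$.

This gives $u_\pm\in C^1(\overline{D^\pm})$, the stated bound, and the transmission conditions pointwise. Finally, $u_\pm$ are smooth in $D^\pm$ because they solve the Helmholtz equation there. ∎
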